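\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Tropical and algebraic Hurwitz schemes]{Tropical and algebraic Hurwitz schemes:\\ a sharp comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} Primary 14T20, Secondary 14H51, 14H30}
\keywords{Tropical geometry, Hurwitz numbers, covers of curves, gonality}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Perm}{\mathbb{S}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tgon}{tgon}
\DeclareMathOperator{\agon}{agon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
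\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
We compare the smallest degree in which a tropical curve covers a tree with the smallest gonality of an algebraic curve lifting it, in residue characteristic zero. Our main result is a sharp bound for the difference, valid for every tropical curve. The two numbers agree if all vertices have valence at most four, so the tropical Hurwitz scheme is the tropicalization of the algebraic one on this locus. Each five-valent vertex costs at most one additional sheet, and all of these sheets can be needed: for every $g\geq 7$ there is a tetragonal tropical curve of genus $g$ all of whose lifts have gonality at least $\lfloor (g+5)/3\rfloor$. For tetragonal curves the constant $1/3$ is optimal. We also find tetragonal graphs whose entire stratum in $\overline{M}_g$ misses the closure of the $k$-gonal locus for all $k\leq g/24$.
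\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry replaces an algebraic curve by a metric graph, and a map to $\PP^1$ by a piecewise linear cover of a tree. For counting covers, nothing is lost in this process. Bertrand, Brugall\'e and Mikhalkin \cite{BBM} showed that Hurwitz numbers are weighted counts of tropical covers. Buchholz and Markwig \cite{BM} obtained the same counts as degrees of branch maps on tropical moduli spaces.

The situation is different if one asks which curves admit a cover. Forgetting the map and the target sends a moduli space of tropical covers to the moduli space $M_g^{\trop}$ of tropical curves. Buchholz and Markwig propose to regard the image as a tropical Hurwitz scheme, and raise the problem of comparing it with the algebraic one. The basic case is that of covers of degree $d$ with no prescribed ramification and with an arbitrary tree as target. The problem is then to compare the tropical gonality $\tgon(\Gamma)$ of a tropical curve $\Gamma$ with the smallest gonality $\agon(\Gamma)$ of an algebraic curve whose skeleton is $\Gamma$. One always has $\tgon(\Gamma)\leq\agon(\Gamma)$.

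The difficulty is that a tropical cover only has to satisfy the Riemann--Hurwitz condition at each vertex, whereas it lifts only if all of its local Hurwitz numbers are nonzero. This lifting criterion is due to Caporaso \cite{Cap} and to Amini, Baker, Brugall\'e and Rabinoff \cite{ABBR1,ABBR2}. Its version for moduli spaces is due to Cavalieri, Markwig and Ranganathan \cite{CMR}. Deciding which Hurwitz numbers vanish is the Hurwitz existence problem \cite{EKS}. It was recently solved in prime degree \cite{SWZ}, but it is open in general, and a tropical cover of degree $d$ can involve all local degrees up to $d$.

There is no obstruction in degree at most three \cite{Cap}. Cools and Draisma \cite{CD} showed that the tropical and the algebraic $d$-gonal loci have the same dimension. On the other hand, \cite[Theorem 5.4]{ABBR2} gives a tetragonal graph of genus $27$ all of whose lifts have gonality at least five. To our knowledge, it was not known whether the difference of the two gonalities can be arbitrarily large, nor whether it can be nonzero for a trivalent graph. Vargas \cite{Var}, continuing his work with Draisma \cite{DV}, has recently asked whether his spaces of tropical morphisms to trees tropicalize the Hurwitz spaces, so that their images tropicalize the $d$-gonal loci.

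Our main theorem, Theorem \ref{thm-main}, states that every stable tropical curve satisfies
\[
 0\;\leq\;\agon(\Gamma)-\tgon(\Gamma)\;\leq\;\sum_{\val(V)\geq 5}\left\lfloor\frac{\val(V)-3}{2}\right\rfloor .
\]
It also states that for all $d\geq4$ and $g\geq 2d-1$ there is a curve of genus $g$ and tropical gonality $d$ for which the difference and the upper bound both equal $\lfloor(g-2d+1)/3\rfloor$.

Thus the answer changes abruptly between valence four and valence five. For curves of valence at most four, which include all cones of codimension at most one in $M_g^{\trop}$, the two Hurwitz schemes agree in every degree and genus. Once five-valent vertices are allowed, no function of the tropical gonality bounds the algebraic one. Moreover, this failure occurs along cones of the largest possible dimension.

Two further results complete the picture. In Theorem \ref{thm-four} we show that the maximum of $\agon(\Gamma)$ over tetragonal tropical curves of genus $g$ is $g/3+O(1)$. In Theorem \ref{thm-strata} we show that the same threshold governs the question of which boundary strata of $\overline M_g$ meet the closure of a gonality locus. In particular, the linear gap persists when the edge lengths may be changed freely.

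We do not solve the Hurwitz existence problem. Instead, we discard the trees which have to be attached to $\Gamma$ to make a cover balanced. The degree then becomes an Euler characteristic, and the local degree of one vertex can be raised without affecting any other point. This gives the upper bound. For the lower bounds we have to control covers of all degrees at once. We do so by showing that each piece of the curve absorbs a definite amount of ramification. As in \cite{ABBR2}, the obstruction comes from the branch datum $(2,2),(2,2),(3,1)$, here together with its analogues in all even degrees.

In section \ref{sec-covers} we recall covers of trees and the lifting criterion, and introduce partial covers. In section \ref{sec-schemes} we state our results. We then treat the two building blocks, a single vertex and a chain of digons, and combine them to prove the main theorem. Section \ref{sec-four} contains the proofs of the two remaining theorems.

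\section{Covers of trees}\label{sec-covers}

We begin by fixing notation. For background see \cite{ABBR2,BM,CD}.

A \emph{tropical curve} is a connected metric graph $\Gamma$ with a genus $g_x\in\ZZ_{\geq0}$ at each point, zero for all but finitely many points. Its genus is $g(\Gamma)=b^1(\Gamma)+\sum_x g_x$. We write $\val(x)$ for the number of half-edges at $x$. We call $\Gamma$ \emph{stable} if it is compact, has genus at least two, and has no one-valent point of genus zero. A \emph{modification} of $\Gamma$ is obtained by attaching finitely many trees of genus zero, which may have ends of infinite length.

Let $K=\CC((t^{\RR}))$ be the field of Hahn series. It is complete and algebraically closed, with residue field $\CC$ and value group $\RR$. A \emph{lift} of a stable tropical curve $\Gamma$ is a smooth projective curve over $K$ whose minimal skeleton, including the genera of the vertices, is $\Gamma$.

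\begin{definition}\label{def-cover}
Let $T$ be a metric tree. A \emph{cover} $h:\Gamma'\to T$ is a continuous map which, after subdividing, maps each edge $e$ onto an edge, stretching it by a positive integer $w_e$ called its \emph{weight}. We require the following at every vertex $V$.
\begin{itemize}
\item The sum of the weights of the half-edges at $V$ which map to a given half-edge at $h(V)$ does not depend on that half-edge. It is the \emph{local degree} $d_V$.
\item The \emph{RH-number}
\begin{equation}\label{eq-r}
 r_V=2d_V-2+2g_V-\sum_{e}(w_e-1)
\end{equation}
is nonnegative. Here the sum runs over the half-edges at $V$.
\item If $g_V>0$, then $d_V\geq2$.
\end{itemize}
The \emph{degree} of $h$ is the sum of the local degrees in a fibre.
\end{definition}

Since $\sum_e w_e=d_V\val(h(V))$, the number \eqref{eq-r} is the RH-number of \cite{BM}. The last condition only records that a curve of positive genus has no map of degree one to $\PP^1$.

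\begin{definition}
Let $\Gamma$ be stable. Its \emph{tropical gonality} $\tgon(\Gamma)$ is the smallest degree of a cover of a tree by a modification of $\Gamma$. Its \emph{algebraic gonality} $\agon(\Gamma)$ is the smallest gonality of a lift of $\Gamma$.
\end{definition}

If all $g_x$ vanish, $\tgon(\Gamma)$ is the tree gonality of \cite{CD,DV}.

At a vertex $V$ of a cover, each half-edge at $h(V)$ determines a partition of $d_V$. The \emph{local Hurwitz number} at $V$ counts connected complex covers of $\PP^1$ of genus $g_V$ and degree $d_V$ with these ramification profiles and $r_V$ further simple branch points. We use two results from the literature.

\begin{thm}[\cite{ABBR1}, {\cite[Sections 1--3]{ABBR2}}]\label{thm-lift}
A stable tropical curve $\Gamma$ has a lift with a map of degree $k$ to $\PP^1$ if and only if some modification of $\Gamma$ has a cover of degree $k$ to a tree all of whose local Hurwitz numbers are nonzero.
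\end{thm}

A \emph{branch datum} of degree $d\geq2$ is a list of nontrivial partitions $\lambda_i$ of $d$ such that $\sum_i(d-\#\lambda_i)$ is even and at least $2d-2$. By the Riemann existence theorem, it comes from a connected cover of $\PP^1$ if and only if there are permutations of cycle types $\lambda_i$ which multiply to the identity and generate a transitive subgroup of $\Perm_d$. We then call it \emph{realizable}. The order of the partitions is irrelevant.

\begin{thm}[{\cite[Section 5]{EKS}}]\label{thm-eks}
A branch datum of degree $d$ containing the partition $(d)$ is realizable. A branch datum of degree $d\leq4$ is realizable unless $d=4$ and it has the form $(2,2),\ldots,(2,2),(3,1)$.
\end{thm}

\begin{example}\label{ex-power}
Let $f:\PP^1\to\PP^1$ have degree $2a$, and assume that two of its fibres each consist of two points of ramification index $a$. Placing these fibres over $0$ and $\infty$, we get $f=f_0^a$ with $f_0$ of degree two. Hence all other points have ramification index at most two. So for $a\geq2$ the branch datum $(a,a),(a,a),(3,1,\ldots,1)$ is not realizable.
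\end{example}

\subsection{Forgetting the attached trees}

In the covers considered in \cite{DV,Var}, the attached trees carry weight one. Such trees contain no information, and it is convenient to omit them altogether.

\begin{definition}\label{def-partial}
Let $\Gamma$ be a compact tropical curve. A \emph{partial cover} on $\Gamma$ consists of a continuous map $\varphi$ from $\Gamma$ to a compact metric tree $T$ and a positive integer $d_x$ for each $x\in\Gamma$. We require that, for some subdivision of $\Gamma$, each edge $e$ is mapped injectively and stretched by a positive integer $w_e$, and that $d_x=w_e$ in the interior of $e$. In addition, the following must hold at every point $x$.
\begin{itemize}
\item[(P1)] For each direction at $\varphi(x)$, the half-edges at $x$ mapping to this direction have total weight at most $d_x$.
\item[(P2)] The number $r_x$ defined by \eqref{eq-r} is nonnegative, and $d_x\geq2$ if $g_x>0$.
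\end{itemize}
The \emph{degree} of the partial cover is
\[
 \deg\varphi=\sum_V d_V-\sum_e w_e,
\]
where the sums run over the vertices and edges of any such subdivision.

We call $\varphi$ \emph{realizable at $x$} if there are a smooth connected projective complex curve $C$ of genus $g_x$, a map $f:C\to\PP^1$ of degree $d_x$, and distinct points $P_e\in C$ indexed by the half-edges at $x$, with the following properties. The ramification index of $f$ at $P_e$ is $w_e$, and $f(P_e)=f(P_{e'})$ if and only if $e$ and $e'$ map to the same direction. We call $\varphi$ \emph{realizable} if it is realizable at every point.
\end{definition}

A partial cover can be restricted to a closed connected subgraph, keeping the numbers $d_x$. The restriction of a realizable partial cover is realizable. If $\Gamma$ is the union of two such subgraphs $\Gamma_1$ and $\Gamma_2$ which meet in a single point $p$, then
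\begin{equation}\label{eq-glue}
 \deg\varphi=\deg\varphi|_{\Gamma_1}+\deg\varphi|_{\Gamma_2}-d_p.
\end{equation}

For $t\in T$, let $F_x(t)$ be the total weight of the half-edges at $x$ whose images point towards $t$. We put $F_x(t)=0$ if $\varphi(x)=t$.

\begin{lemma}\label{lem-degree}
For every partial cover and every $t\in T$ we have
\begin{align}
 \deg\varphi&=\sum_{x\in\Gamma}\bigl(d_x-F_x(t)\bigr),\label{eq-fibre}\\
 \sum_{x\in\Gamma}r_x&=2\deg\varphi+2g(\Gamma)-2.\label{eq-RH}
\end{align}
In particular $d_p\leq\deg\varphi$ for every $p$. If equality holds, then every $x\neq p$ satisfies $\varphi(x)\neq\varphi(p)$ and $d_x=F_x(\varphi(p))$.
\end{lemma}

\begin{proof}
Subdivide $\Gamma$ further at the preimages of $t$ and of the vertices of $T$. Then interior points of edges contribute zero to both sums. Exactly one half-edge of each edge points towards $t$, which gives \eqref{eq-fibre}. Summing \eqref{eq-r} over the vertices gives \eqref{eq-RH}. For the last two statements take $t=\varphi(p)$ and note that all terms in \eqref{eq-fibre} are nonnegative by (P1).
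\end{proof}

\begin{prop}\label{prop-partial}
Let $\Gamma$ be stable. Then $\tgon(\Gamma)$ is the smallest degree of a partial cover on $\Gamma$, and $\agon(\Gamma)$ is the smallest degree of a realizable partial cover on $\Gamma$.
\end{prop}

\begin{proof}
Let $h:\Gamma'\to T$ be a cover of degree $k$, where $\Gamma'$ is a modification of $\Gamma$. Truncate the ends of $T$ and $\Gamma'$ compatibly, far away from all vertices. The result is a partial cover, which has degree $k$ by \eqref{eq-fibre}. Now remove the attached trees, one leaf at a time. Removing a leaf $V$ with its edge $e$ lowers the degree by $d_V-w_e\geq0$. We arrive at a partial cover on $\Gamma$ of degree at most $k$. It is realizable if the local Hurwitz numbers of $h$ are nonzero.

Conversely, let $\varphi:\Gamma\to T$ be a partial cover. We may assume that $T$ is not a point and that edges map onto edges. Consider a vertex $V$ and a direction at $\varphi(V)$, and let $F$ be the total weight at $V$ in this direction. Attach to $V$ exactly $d_V-F$ copies of the branch of $T$ which starts in this direction, and map each of them isometrically. Doing so for all vertices and directions yields a cover $h$. Indeed, the old RH-numbers do not change, and the new vertices have local degree one and RH-number zero. Each attached tree adds equally many vertices and edges, all of weight one, so $h$ has degree $\deg\varphi$.

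Suppose that $\varphi$ is realizable at $V$ by a map $f$, and consider the monodromy of $f$. In each local monodromy keep the cycles belonging to the points $P_e$, and split off every other cycle, say of length $m$, as a product of $m-1$ transpositions. This preserves the product, the transitivity and the total ramification. So the local Hurwitz number of $h$ at $V$ is nonzero. The same is clear at the new vertices. The claim now follows from Theorem \ref{thm-lift}.
\end{proof}

\section{The Hurwitz schemes}\label{sec-schemes}

\begin{definition}
The \emph{tropical Hurwitz scheme} $H^{\trop}_{g,d}\subset M_g^{\trop}$ is the set of stable tropical curves of genus $g$ with $\tgon(\Gamma)\leq d$. We write $M^1_{g,d}\subset M_g$ for the locus of curves of gonality at most $d$. Its tropicalization $\trop(M^1_{g,d})$ is the set of all $\Gamma$ with $\agon(\Gamma)\leq d$.
\end{definition}

The following is our main result.

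\begin{thm}\label{thm-main}\
\begin{enumerate}
\item Every stable tropical curve $\Gamma$ satisfies
\[
 \tgon(\Gamma)\;\leq\;\agon(\Gamma)\;\leq\;\tgon(\Gamma)+\sum_{\val(V)\geq5}\left\lfloor\frac{\val(V)-3}{2}\right\rfloor.
\]
\item Let $d\geq4$ and $g\geq 2d-1$, and put $n=\lfloor(g-2d+1)/3\rfloor$. There is a stable tropical curve $\Gamma$ of genus $g$ with
\[
 \tgon(\Gamma)=d\qquad\text{and}\qquad\agon(\Gamma)=d+n,
\]
all of whose vertices have genus zero and valence at most five, and exactly $n$ of whose vertices are five-valent. If $g=2d-1+3n$, there is a cone of dimension $2g+2d-5$ of such curves.
\end{enumerate}
\end{thm}

For $g\geq 2d-2$, the number $2g+2d-5$ is both the dimension of $M^1_{g,d}$ and the dimension of the locus of metric graphs of tree gonality at most $d$ \cite{CD}. We obtain at once:

\begin{cor}
For all $g\geq2$ and all $d$, the sets $H^{\trop}_{g,d}$ and $\trop(M^1_{g,d})$ contain the same curves of valence at most four. If $d\geq4$ and $g=2d-1+3n$, then $H^{\trop}_{g,d}$ contains a cone of dimension $2g+2d-5$ which is disjoint from $\trop(M^1_{g,k})$ for all $k<d+n$.
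\end{cor}

For $d=4$ the curves of Theorem \ref{thm-main} are extremal up to an additive constant, even when no restriction is placed on the vertices.

\begin{thm}\label{thm-four}
For $g\geq7$ we have
\[
 \left\lfloor\frac{g+5}{3}\right\rfloor\;\leq\;\max\bigl\{\agon(\Gamma)\;\big|\;\Gamma\in H^{\trop}_{g,4}\bigr\}\;\leq\;\frac{g+9}{3}.
\]
\end{thm}

For a stable graph $G$ of genus $g$, let $M_G\subset\overline M_g$ be the stratum of complex stable curves with dual graph $G$.

\begin{thm}\label{thm-strata}\
\begin{enumerate}
\item Suppose that all vertices of $G$ have valence at most four. Then $M_G$ meets the closure of $M^1_{g,k}$ if and only if $\tgon(\Gamma)\leq k$ for some tropical curve $\Gamma$ of type $G$.
\item For every $n\geq1$ there is a stable graph $G$ of genus $g=12n$ and valence at most five such that $\tgon(\Gamma)\leq4$ for some $\Gamma$ of type $G$, but $M_G$ is disjoint from the closure of $M^1_{g,k}$ for all $k<g/24+1$.
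\end{enumerate}
\end{thm}

We first study realizability at a single point, and then the curves which appear in part (2) of the main theorem.

\subsection{The case of one vertex}

The next lemma is close to results of Boccara \cite{Boc} and of Song and Xu \cite{SX}; see also \cite{CKT} for the case of trivial $\lambda$. We include a proof in the generality we need.

\begin{lemma}\label{lem-cycles}
Let $\lambda$ be a partition of $d\geq2$ with $\ell$ parts, and let $2\leq m_1,\ldots,m_k\leq d$. Assume that $\sum_i(m_i-1)-(d+\ell-2)$ is even and nonnegative. Then there are $\sigma\in\Perm_d$ of cycle type $\lambda$ and $m_i$-cycles $c_i$ which satisfy $\sigma c_1\cdots c_k=1$ and generate a transitive group.
\end{lemma}

\begin{proof}
We use induction on $d+k$. If some $m_i$ equals $d$, we apply Theorem \ref{thm-eks}. So we may assume $m_1\leq\cdots\leq m_k\leq d-1$, which forces $k\geq2$.

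If $m_1+m_2\leq d+1$, replace $m_1,m_2$ by $m_1+m_2-1$ and apply induction. A cycle of this length is a product of an $m_1$-cycle and an $m_2$-cycle, so we are done. From now on let $m_1+m_2\geq d+2$. Then $m_1\geq3$ and $d\geq4$.

Suppose that $\lambda$ has a part equal to one. Delete it, lower $m_1$ and $m_2$ by one, and apply induction in degree $d-1$. The lengths of the resulting cycles $c_1$ and $c_2$ add up to at least $d$, so their supports share a point $a$. Replacing them by $c_1(a\;d)$ and $(a\;d)c_2$ gives a solution in degree $d$.

Suppose now that all parts of $\lambda$ are at least two and that $k\geq3$. Then $\ell\leq d/2$ and $m_3-1\geq d/2$. Choose $m\in\{d-1,d\}$ with $m-1\equiv m_1+m_2 \pmod 2$. Since
\[
 (m-1)+(m_3-1)\geq d+\ell-2,
\]
we can replace $m_1,m_2$ by $m$ and apply induction. By Theorem \ref{thm-eks} in degree $m$, the resulting $m$-cycle is a product of an $m_1$-cycle and an $m_2$-cycle.

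Finally, suppose that all parts of $\lambda$ are at least two and that $k=2$. Lower $m_1$ and one part of $\lambda$ by one, and let $\sigma,c_1,c_2$ be a solution in degree $d-1$. Let $Z$ be the orbit of $\sigma$ belonging to the lowered part. If $Z$ missed the support of $c_1$, it would be a proper subset invariant under $\sigma$ and $c_1$, and hence under $c_2$. This contradicts transitivity. So $Z$ contains a point $a$ of the support of $c_1$, and $\sigma(a\;d)$, $(a\;d)c_1$, $c_2$ is a solution in degree $d$.
\end{proof}

\begin{prop}\label{prop-local}
A partial cover is realizable at every point $x$ with $r_x\geq\val(x)-4$.
\end{prop}

\begin{proof}
If $d_x=1$, then $g_x=0$ and the half-edges at $x$ have weight one and distinct directions. The identity of $\PP^1$ is then a realization. So let $d_x\geq2$.

Suppose that the half-edges at $x$ map to $k$ directions. Let $\ell_j$ be the number and $F_j$ the total weight of those mapping to the $j$-th direction, ordered so that $\ell_1\geq\cdots\geq\ell_k$. Put $q=\sum_{j\geq2}(\ell_j-1)$. We claim that $r_x\geq q$. This is clear if $q=0$. If $k=2$, then (P1) gives
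\[
 r_x\geq 2d_x-2-(F_1-\ell_1)-(F_2-\ell_2)\geq\ell_1+\ell_2-2\geq q.
\]
If $k\geq3$ and $q>0$, then $\ell_1\geq2$, so $q=\val(x)-\ell_1-(k-1)\leq\val(x)-4\leq r_x$.

Let $\lambda$ be the partition of $d_x$ formed by the weights in the first direction, if there is one, and additional ones. Let the list $(m_i)$ consist of those $F_j$ with $j\geq2$ which are at least two, together with $r_x-q$ twos. By \eqref{eq-r},
\[
 \sum_i(m_i-1)=\sum_{j\geq2}(F_j-\ell_j)+r_x=d_x+\#\lambda-2+2g_x.
\]
So Lemma \ref{lem-cycles} applies. For $j\geq2$, write the $F_j$-cycle as a product of $\ell_j-1$ transpositions and a permutation of its support whose cycle lengths are the weights in the $j$-th direction. This keeps the transitivity and the total ramification. The Riemann existence theorem now gives the required map from a curve of genus $g_x$.
\end{proof}

\subsection{Tails and chains of digons}

We force ramification by means of loops, in the way elliptic tails are used in the theory of limit linear series \cite{EH}. The maps in the second part of Lemma \ref{lem-tail} are those which appear for caterpillars of loops in \cite{Var}.

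\begin{definition}
A \emph{tail} of genus $t\geq1$ is built from a path with edges $b_1,\ldots,b_t$. The initial point of $b_1$ is its \emph{root}. We attach a loop at the end of $b_t$, and at each of the $t-1$ inner vertices of the path we attach an edge which ends in a loop. The edge lengths are arbitrary.

Given a partial cover $\varphi$ on a tail with root $p$, its \emph{root weight} is the weight $m$ of the half-edge at $p$, and its \emph{excess} is $\epsilon=\deg\varphi-d_p\geq0$.
\end{definition}

By \eqref{eq-glue}, attaching a tail raises the degree of a partial cover by the excess.

\begin{lemma}\label{lem-tail}
A partial cover on a circle has degree at least two. A partial cover on a tail of genus $t$ satisfies
\[
 m-1+2\epsilon\geq t.
\]
Conversely, if $m\geq2$ and $t-m+1$ is even and nonnegative, then equality is attained by a partial cover with root weight $m$ and any prescribed local degree $d_p\geq m$ at the root.
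\end{lemma}

\begin{proof}
A partial cover of degree one is injective by Lemma \ref{lem-degree}, and a circle does not embed in a tree. This proves the first claim.

Consider a loop of the tail, and let $k\geq2$ be the degree of the restriction to it. The RH-numbers of this restriction add up to $2k$. The adjacent edge has weight at most $k$ at the base point of the loop, so it lowers this sum by at most $k-1$. Hence the RH-numbers of $\varphi$ on each loop add up to at least three. On the other hand $r_p=2d_p-m-1$, so \eqref{eq-RH} gives
\[
 \sum_{x\neq p}r_x=2t+m-1+2\epsilon .
\]
The left side is at least $3t$, which proves the inequality.

For the converse choose integers $m=m_1,m_2,\ldots,m_t=2$, all at least two, with $|m_{j+1}-m_j|=1$. Embed the tree obtained by deleting the loops, with weight $m_j$ on $b_j$ and weight two on the other edges. Fold each loop in half, with weight one, onto a new edge of the target. Take local degree two at the base point and at the midpoint of each loop, and local degree $\max(m_j,m_{j+1})$ between $b_j$ and $b_{j+1}$. The RH-numbers at these three kinds of points are $1$, $2$ and $0$. Thus the sum above is $3t$.
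\end{proof}

A \emph{digon} is a pair of edges of the same length which join the same two distinct vertices. Consider a partial cover on a digon and one of its two vertices, and let $a$ and $b$ be the weights of the two half-edges there. The \emph{asymmetry} at this vertex is $|a-b|$ if they map to the same direction, and $a+b$ otherwise.

\begin{lemma}\label{lem-digon}
The sum of the RH-numbers at the interior points of the two edges of a digon is at least the sum of its two asymmetries.
\end{lemma}

\begin{proof}
Parametrize the two edges by arc length as $\alpha,\beta:[0,L]\to\Gamma$, starting at the same vertex. The function
\[
 D(s)=\dist\bigl(\varphi(\alpha(s)),\varphi(\beta(s))\bigr)
\]
is piecewise linear and vanishes at $0$ and $L$. If $\delta$ and $\delta'$ are the two asymmetries, its initial slope is $\delta$ and its final slope is $-\delta'$. It suffices to show that at each $s\in(0,L)$ the slope drops by at most $r_{\alpha(s)}+r_{\beta(s)}$.

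Let $w$ and $w'$ be the weights at $x=\alpha(s)$, so that $r_x=2d_x-w-w'$. For small $\eta>0$, consider the midpoint of the segment joining $\varphi(\alpha(s-\eta))$ and $\varphi(\alpha(s+\eta))$. If the two half-edges at $x$ map to different directions, this midpoint has distance $\eta|w-w'|/2$ from $\varphi(x)$, and $d_x\geq\max(w,w')$. Otherwise the distance is $\eta(w+w')/2$, and $d_x\geq w+w'$. In both cases the distance is at most $\eta r_x/2$. The same holds for $\beta$.

The metric of a tree is convex: the distance between the midpoints of two segments is at most the average of the distances between corresponding endpoints. Therefore
\[
 D(s)\leq\frac{D(s-\eta)+D(s+\eta)}{2}+\frac{\eta}{2}\bigl(r_{\alpha(s)}+r_{\beta(s)}\bigr),
\]
which is the required bound.
\end{proof}

\begin{definition}\label{def-chain}
Let $d\geq4$ and $0\leq n\leq N-1$. Let $S$ be a chain of $N$ digons, with vertices $x_0,\ldots,x_N$. Attach a tail of genus three at $x_0$, a tail of genus $2d-5$ at $x_N$, and a tail of genus two at each of $x_1,\ldots,x_n$. We denote any resulting curve by $\Gamma_{d,n,N}$.
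\end{definition}

This curve is stable of genus $N+2n+2d-2$. The vertices $x_1,\ldots,x_n$ are five-valent, and all others have valence three or four.

\begin{prop}\label{prop-chain}
The smallest degree of a partial cover on $\Gamma_{d,n,N}$ is $d$. Every realizable partial cover on $\Gamma_{d,n,N}$ has degree at least $d+n$.
\end{prop}

\begin{proof}
Map $S$ onto a segment by identifying the two edges of each digon, with weight two on all edges and local degree four at all $x_i$. This partial cover has degree four. Using Lemma \ref{lem-tail}, map each tail to a new branch of the target, with root weight four at $x_0$ and $x_N$ and root weight three at $x_1,\ldots,x_n$. The RH-number is one at $x_0$ and $x_N$, zero at $x_1,\ldots,x_n$, and two at the other $x_i$. The excess is $d-4$ at $x_N$ and zero for all other tails. So we have found a partial cover of degree $d$.

Now let $\varphi$ be any partial cover. Let $m_i$ and $\epsilon_i$ be the root weight and the excess of the tail at $x_i$. If there is no such tail, put $m_i=1$ and $\epsilon_i=0$. The RH-number of $\varphi|_S$ at $x_i$ is
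\[
 \rho_i=r_{x_i}+m_i-1\geq m_i-1.
\]
Let $W_i$ be the sum of $\rho_i$ and the asymmetries at $x_i$ of the adjacent digons. By \eqref{eq-RH} and Lemma \ref{lem-digon} we have $2\deg\varphi|_S+2N-2\geq\sum_iW_i$. Together with \eqref{eq-glue} this gives
\begin{equation}\label{eq-sum}
 2\deg\varphi\;\geq\;\sum_{i=0}^N(W_i+2\epsilon_i)-2(N-1).
\end{equation}
Both $\rho_i$ and the sum of the asymmetries at $x_i$ have the parity of the total weight of the half-edges of $S$ at $x_i$. Hence $W_i$ is even. We now estimate the terms of \eqref{eq-sum}.

At $x_0$ and $x_N$ the genus $t$ of the tail is odd. Lemma \ref{lem-tail} gives $W_i+2\epsilon_i\geq t$, and so $W_i+2\epsilon_i\geq t+1$. These two vertices together contribute at least $2d$.

For $0<i<N$ we claim that $W_i\geq2$. If one of the asymmetries at $x_i$ is positive, this follows by parity. Otherwise the two digons have weights $(a,a)$ and $(a',a')$ at $x_i$, and each pair maps to a single direction. Then $d_{x_i}\geq\max(2a,2a')$ by (P1), and
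\[
 \rho_i=2d_{x_i}+2-2a-2a'\geq2,
\]
with equality only if $d_{x_i}=2a=2a'$. This proves the claim, and \eqref{eq-sum} yields $\deg\varphi\geq d$.

Finally, assume that $\varphi$ is realizable, and let $1\leq i\leq n$. We show that $W_i+2\epsilon_i\geq4$. Otherwise $W_i=2$ and $\epsilon_i=0$. Lemma \ref{lem-tail} then gives $m_i\geq3$. So $\rho_i=2$ and both asymmetries vanish, whence $d_{x_i}=2a=2a'$. By (P1) the two digons map to different directions. A realization at $x_i$ would thus be a rational function of degree $2a$ with two fibres of type $(a,a)$ and a further point of ramification index at least three. This contradicts Example \ref{ex-power}. Now \eqref{eq-sum} yields $\deg\varphi\geq d+n$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The first inequality in (1) follows from Proposition \ref{prop-partial}. For the second, choose a partial cover of degree $\tgon(\Gamma)$. At each vertex $V$ of valence at least five, raise $d_V$ by $s_V=\lfloor(\val(V)-3)/2\rfloor$, and leave everything else unchanged. The result is a partial cover whose degree is larger by $\sum_Vs_V$. Its RH-number at $V$ is at least $2s_V\geq\val(V)-4$. At all other points $r_x\geq0\geq\val(x)-4$. So it is realizable by Proposition \ref{prop-local}, and Proposition \ref{prop-partial} gives the bound.

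For (2) put $N=g-2d+2-2n$. Then $N-1\geq n$, and $\Gamma=\Gamma_{d,n,N}$ has genus $g$. Propositions \ref{prop-partial} and \ref{prop-chain} show that $\tgon(\Gamma)=d$ and $\agon(\Gamma)\geq d+n$. Equality follows from (1).

If $g=2d-1+3n$, then $N=n+1$. Each digon has one free length, and a tail of genus $t$ has $3t-1$. So these curves form a cone of dimension
\[
 (n+1)+5n+8+(6d-16)=2g+2d-5.\qedhere
\]
\end{proof}

\begin{example}
The curve $\Gamma_{4,1,2}$ consists of two digons and three tails, of genus three, two and three. It has genus $10$, tropical gonality four and algebraic gonality five.
\end{example}

\begin{remark}
The proof of (1) never changes the map on $\Gamma$. So for curves of valence at most four, every cover can be made liftable by changing only the attached trees, and without raising its degree. We do not claim that the contribution of a vertex of large valence in (1) is optimal. For instance, all branch data of prime degree are realizable by \cite{SWZ}, so one could instead raise $d_V$ to the next prime.
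\end{remark}

\section{Tetragonal curves and boundary strata}\label{sec-four}

\subsection{The proof of Theorem \ref{thm-four}}

\begin{proof}[Proof of Theorem \ref{thm-four}]
The lower bound is the case $d=4$ of Theorem \ref{thm-main}. For the upper bound let $\tgon(\Gamma)\leq4$. Among the partial covers of degree at most four, choose $\varphi$ such that the number $n$ of points at which it is not realizable is minimal. If $n=0$, then $\agon(\Gamma)\leq4$ and we are done. So let $n\geq1$, and call these $n$ points \emph{bad}.

Let $V$ be bad. By Theorem \ref{thm-eks} we have $d_V=4$ and $r_V=0$. Moreover, one direction contains a half-edge of weight three, and at least two directions consist of two half-edges of weight two. We call these directions \emph{heavy}. If we raise $d_V$ to five, then $r_V$ becomes two. A $5$-cycle is a product of a $3$-cycle and two transpositions, so the partial cover becomes realizable at $V$ by Theorem \ref{thm-eks}. Hence $\agon(\Gamma)\leq4+n$, and it remains to show that $n\leq g/3-1$.

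By Lemma \ref{lem-degree} we have $\deg\varphi=4$, and each bad point is alone in its fibre. Given $n$ points in a tree, at most $2(n-1)$ of the directions at these points lead to another one of them. So there are at least $n+2$ heavy directions whose open branch of $T$ contains no image of a bad point. These branches are pairwise disjoint. We claim that the RH-numbers over each of them add up to at least six. By \eqref{eq-RH} this gives $6(n+2)\leq2g+6$, as required.

Fix such a branch at $\varphi(V)$, and let $U$ be a connected component of its preimage. Then $U$ is a component of $\Gamma\setminus\{V\}$. Suppose that it has genus $\gamma$ and is attached to $V$ by $j$ half-edges of total weight $F$. Here $j\leq2$, and $\gamma\geq1$ if $j=1$ because $\Gamma$ is stable. The restriction of $\varphi$ to $U\cup\{V\}$ has degree four by \eqref{eq-fibre}. Applying \eqref{eq-RH} to it, we find
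\[
 \sum_{x\in U}r_x=2\gamma-2+j+F.
\]
If the direction consists of two half-edges of weight two which belong to different components, each component contributes at least three. Otherwise some component has $(j,F)=(2,4)$ or $(j,F)=(1,3)$. It contributes at least six, except in two cases.
\begin{itemize}
\item We have $(j,F,\gamma)=(2,4,0)$. Then $U\cup\{V\}$ is a loop at $V$. Redefine $\varphi$ on it by folding it in half with weight one.
\item We have $(j,F,\gamma)=(1,3,1)$. Then $U$ is an edge ending in a loop or in a vertex of genus one. Redefine $\varphi$ on it with weight two on the edge and local degree two at its far end, folding the loop if there is one.
\end{itemize}
In both cases we map $U$ to a new branch of the target. The degree is still four, and the new partial cover is realizable on $U$ by Proposition \ref{prop-local}. Since $r_V$ has become positive, $V$ is no longer bad. This contradicts the minimality of $n$ and proves the claim.
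\end{proof}

\subsection{A graph on which no metric has a lift of small gonality}

The two edges of a digon have equal length, and Proposition \ref{prop-chain} depends on this. We now force the same obstruction by the combinatorial type alone.

\begin{definition}
A \emph{block} is a metric graph with vertices $p,q,z,z',u,u',y,s,s',v$ of genus zero and the following edges, of arbitrary lengths:
\begin{itemize}
\item the four edges $pz$, $zq$, $pz'$, $z'q$;
\item two edges from $z$ to $u$ and two edges from $z'$ to $u'$;
\item the six edges $uy$, $u'y$, $ys$, $ys'$, $sv$, $s'v$;
\item one loop at $s$ and one loop at $s'$.
\end{itemize}
In addition, we attach a tail of genus two at $y$ and a tail of genus three at $v$.
\end{definition}

A block has genus $12$. The vertex $y$ is five-valent, and all other vertices have valence at most four.

\begin{lemma}\label{lem-block}
Every realizable partial cover on a block satisfies $2\deg\varphi\geq d_p+d_q+1$.
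\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lem-degree} gives $\deg\varphi=d_p=d_q$, and hence
\begin{equation}\label{eq-flux}
 d_x=F_x(\varphi(p))\ \text{ for } x\neq p,\qquad d_x=F_x(\varphi(q))\ \text{ for } x\neq q.
\end{equation}
In particular, $p$ and $q$ are alone in their fibres. Apply \eqref{eq-fibre} with $t=\varphi(p)$ to the restriction of $\varphi$ to a tail, or to the loop at $s$ or $s'$. By \eqref{eq-flux}, its degree equals the local degree at the point of attachment. By Lemma \ref{lem-tail}, the root weights $m_y$ and $m_v$ of the tails and the local degrees at $s$ and $s'$ therefore satisfy
\begin{equation}\label{eq-need}
 m_y\geq3,\qquad m_v\geq4,\qquad d_s\geq2,\qquad d_{s'}\geq2.
\end{equation}

\emph{Step 1: the edges from $z$ to $u$ and from $z'$ to $u'$ have weight one at $z$ and $z'$.}
Let $I\subset T$ be the segment from $\varphi(p)$ to $\varphi(q)$. Let $f$ be the composition of $\varphi$ with the retraction onto $I$, viewed as a real function. Let $x\neq p,q$. If $\varphi(x)\notin I$, then $f$ is constant near $x$. If $\varphi(x)\in I$, then by \eqref{eq-flux} the half-edges at $x$ along which $f$ increases have total weight $d_x$, and so do those along which it decreases. Thus $f$ is harmonic away from $p$ and $q$, and in particular linear on each edge of the block.

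By the maximum principle, $f$ is constant on everything which $y$ separates from $p$. If $\varphi(y)\in I$, then both $yu$ and $yu'$ have weight $d_y$ at $y$. Then $r_y\geq0$ forces $m_y=1$, contrary to \eqref{eq-need}. So $f$ is constant near $y$, and hence on $yu$. Its slopes at $u$ along the two edges to $z$ have the same sign and add up to zero, so they vanish. Since $f(p)\neq f(q)$, the function $f$ is not constant near $z$. Hence $\varphi(z)\in I$, and both $zp$ and $zq$ have weight $d_z$ at $z$. Now $r_z\geq0$ proves the claim for $z$. The argument for $z'$ is the same.

\emph{Step 2: the weights at $y$.}
Call a half-edge \emph{descending} if its image points towards $\varphi(p)$. By \eqref{eq-flux}, the descending half-edges at any $x\neq p$ have total weight $d_x$. This has two consequences. First, an edge which descends from one endpoint descends all the way to the other, and its weight does not decrease along the way. Second, every descending path can be continued until it reaches $p$. So a half-edge at $x$ which enters a component of the complement of $x$ not containing $p$ cannot descend.

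At $y$, only $yu$ and $yu'$ can descend. If $yu$ descends, then at $u$ only the edges to $z$ can descend, so $d_u\leq2$ by Step 1. Hence $yu$ has weight at most two at $y$, and the same applies to $yu'$. We conclude that $d_y\leq4$, and that if $d_y=4$, then both $yu$ and $yu'$ descend with weight two.

At $v$, only $vs$ and $vs'$ can descend. If $vs$ descends, then $sy$ is the only descending half-edge at $s$. Therefore the weight of $ys$ at $y$ is at least $d_s$, which in turn is at least the weight of $vs$ at $v$. The same applies to $s'$.

Suppose that only one half-edge descends at $v$, say $vs$. Then $ys$ has weight at least $d_v\geq4$ at $y$, so $d_y=4$. The half-edges at $y$ include four of weights at least $2,2,3,4$. This gives $r_y\leq6-7$, which is impossible.

So both $vs$ and $vs'$ descend. The paths from $y$ to $v$ through $s$ and through $s'$ then move steadily away from $\varphi(p)$, so both map onto the segment from $\varphi(y)$ to $\varphi(v)$. Thus $ys$ and $ys'$ map to the same direction at $\varphi(y)$. By \eqref{eq-need} both have weight at least two at $y$. It follows that $d_y=4$ and that there are two directions of type $(2,2)$ at $y$. Since $m_y\geq3$, this contradicts Example \ref{ex-power}.
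\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strata}]
We first note that $M_G$ meets the closure of $M^1_{g,k}$ if and only if $\agon(\Gamma)\leq k$ for some $\Gamma$ of type $G$. Indeed, a point of the intersection is the special fibre of a stable curve over $\CC[[t]]$ whose generic fibre lies in $M^1_{g,k}$. Over $K$, this generic fibre is a lift of a tropical curve of type $G$. Conversely, the stable reduction of a lift of gonality at most $k$ is a point of the intersection. Part (1) now follows from Theorem \ref{thm-main}.

For (2), form a chain of $n$ blocks by identifying the vertex $q$ of each block with the vertex $p$ of the next. Call the resulting vertices $p_0,\ldots,p_n$. Let $G$ be the underlying graph, with the two-valent vertices $p_0$ and $p_n$ suppressed. It is stable of genus $12n$, and has valence at most five. For any edge lengths and any realizable partial cover, \eqref{eq-glue} and Lemma \ref{lem-block} give
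\[
 \deg\varphi\;\geq\;\sum_{i=1}^n\frac{d_{p_{i-1}}+d_{p_i}+1}{2}-\sum_{i=1}^{n-1}d_{p_i}\;\geq\;\frac n2+1=\frac{g}{24}+1.
\]
By Proposition \ref{prop-partial} and the first paragraph, $M_G$ misses the closure of $M^1_{g,k}$ for all smaller $k$.

It remains to find a partial cover of degree four. Give all edges of the blocks length one, and ignore the tails for the moment. Map the chain to the tree obtained by identifying primed with unprimed vertices, identifying parallel edges, and folding the loops. Use weight one on the loops and on the edges from $z$ to $u$ and from $z'$ to $u'$, and weight two elsewhere. Take local degree four at $p,q,y,v$, and local degree two at the other vertices and at the midpoints of the loops. Formula \eqref{eq-fibre} with $t=\varphi(p_0)$ shows that the degree is four.

Finally, use Lemma \ref{lem-tail} to map the tails to new branches, with excess zero and with root weights three at $y$ and four at $v$. The RH-numbers at $z,u,y,s,v$ are then $0,1,0,0,1$, and those at the $p_i$ are at least two. So this is a partial cover, and its degree is still four.
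\end{proof}

\end{document}
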